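# Heaps of pieces and branched continued fractions: A monomial strengthening of coefficientwise Hankel-total positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pétréolle, Sokal and Zhu proved that the $m$-Stieltjes–Rogers and $m$-Thron–Rogers polynomials are coefficientwise Hankel-totally positive. We prove that the same holds for every linear combination of shifts of such a sequence, jointly in the original weights and in the coefficients of the combination. Equivalently, the product of two Schur polynomials in the Vandermonde formula for a Hankel minor can be replaced by any symmetric polynomial with nonnegative coefficients. No other symmetric polynomial will do. This property is strictly stronger than Hankel-total positivity, and is a Hankel analogue of the Stanley–Stembridge conjecture. We then attach a sequence of polynomials, enumerating heaps of pieces, to an arbitrary rooted graph, and determine exactly when it is coefficientwise Hankel-totally positive. In this setting log-convexity, Hankel-total positivity and the stronger property are equivalent.

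**Key Words:** Branched continued fraction, Stieltjes–Rogers polynomials, Thron–Rogers polynomials, Hankel matrix, total positivity, heap of pieces, unit interval graph, claw-free graph.

**Mathematics Subject Classification:** 05A15 (Primary); 05A20, 05C31, 05E05, 15B48, 30B70 (Secondary).

## 1 Introduction

Flajolet [4] identified the Taylor coefficients of the generic Stieltjes continued fraction, the *Stieltjes–Rogers polynomials*, with the generating polynomials of weighted Dyck paths. Pétréolle, Sokal and Zhu [12] generalized these polynomials to $m$-Dyck and $m$-Schröder paths. Their polynomials can be defined as follows [12, Section 2]. Fix $m\ge1$ and indeterminates $(\alpha_i)_{i\ge m}$ and $(\delta_i)_{i\ge m}$. Let $(f_j)_{j\ge0}$ be the unique formal power series in $t$ satisfying
$$
f_j \;=\; 1+\delta_{j+m}t\,f_j\cdots f_{j+m-1}+\alpha_{j+m}t\,f_j\cdots f_{j+m}, \tag{1.1}
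$$
and write $f_0\cdots f_\ell=\sum_n T^{(m)}_{n|\ell}\,t^n$. Let $S^{(m)}_{n|\ell}$ be the specialization to $\boldsymbol\delta=\mathbf 0$. For $\ell=0$ these are the *$m$-Thron–Rogers* and *$m$-Stieltjes–Rogers polynomials* $T^{(m)}_n$ and $S^{(m)}_n$.

We write $P\succeq0$ if the polynomial $P$ has nonnegative coefficients. A sequence $\mathbf a=(a_n)_{n\ge0}$ of polynomials is *coefficientwise Hankel-totally positive* if every minor of $(a_{i+j})_{i,j\ge0}$ is $\succeq0$. The main theorem of [12] is the following.

**Theorem 1.1** ([12, Theorems 9.8, 9.9, 9.12, 9.13]). *The sequences $(S^{(m)}_{n|\ell})_{n\ge0}$ with $0\le\ell\le m$, and $(T^{(m)}_{n|\ell})_{n\ge0}$ with $0\le\ell\le m-1$, are coefficientwise Hankel-totally positive.*

Our first aim is to strengthen its conclusion.

**Theorem 1.2** (Hankel-total positivity for combinations of shifts). *Let $\mathbf a$ be any of the sequences in Theorem 1.1, and let $c_0,\dots,c_N$ be further indeterminates. Then the sequence*
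$$
b_n\;=\;c_0a_n+c_1a_{n+1}+\dots+c_Na_{n+N} \tag{1.2}
$$
*is coefficientwise Hankel-totally positive, jointly in $\boldsymbol\alpha$, $\boldsymbol\delta$ and $\mathbf c$.*

Theorem 1.1 is the case $N=0$. For real Stieltjes moment sequences the passage from $\mathbf a$ to $\mathbf b$ is harmless, since it multiplies the measure by $c(x)=\sum c_rx^r$. For polynomials it is not. The Cauchy–Binet formula handles the case where $c(x)$ is a product of nonnegative linear factors, but already $c_0+c_2x^2$ can destroy coefficientwise Hankel-total positivity (Example 2.3).

The minors of size 2 show what is gained. Theorem 1.1 says that $j\mapsto a_ja_{n-j}$ is coefficientwise *decreasing* for $j\le n/2$. Theorem 1.2 says that it is also coefficientwise *convex*. For instance, when $m=1$,
$$
S_0S_4-2S_1S_3+S_2^2=\alpha_1\alpha_2\,(\alpha_1^2+2\alpha_1\alpha_2+\alpha_2^2+2\alpha_2\alpha_3+\alpha_3^2+\alpha_3\alpha_4),
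$$
although the left side is a *difference* of two Hankel minors. In general, Theorem 1.1 concerns Schur polynomials and Theorem 1.2 concerns monomial symmetric polynomials. We therefore call the stronger property *Hankel-monomial positivity*. Within this scale of statements it is the best possible (Proposition 3.4).

Our second aim is to find the full range of validity of both theorems. The polynomials of [12] enumerate heaps of pieces over particular graphs, and the same definition makes sense for any rooted graph. We prove that the resulting sequence is coefficientwise Hankel-totally positive if and only if the graph is claw-free and each of its distance layers is a clique. It is then automatically Hankel-monomial positive (Theorem 3.3).

We now describe the related work. Since [12], many further sequences have been proved coefficientwise Hankel-totally positive, by production matrices [3, 11, 20] and recently by cumulants [21]. Hankel determinants of the sequences (1.2) have been evaluated in terms of orthogonal polynomials at the zeros of $c(x)$ [2, 9], but such formulae do not display positivity in $\mathbf c$. As far as we know, Theorem 1.2 is new even for $m=1$.

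Our method comes from the theory of chromatic symmetric functions. There the step from Schur positivity [5] to $e$-positivity was the conjecture of Stanley and Stembridge [15], proved by Hikita [8]. We borrow the following ingredients.

- The weights in Section 4 are Hikita's transition probabilities, without the option of starting a new row. We use them in the coloring form given by Griffin, Mellit, Romero, Weigl and Wen [6].
- The operators and relations in Section 4 are of the type introduced by Carlsson and Mellit [1]. Our version is a transposed variant of the one used by Vailaya [17], who also starts Hikita's process from arbitrary columns and intertwines it with a second representation.
- The reduction in Section 6.2 adapts an argument of Guay-Paquet [7] to rooted graphs.

The new ingredients are the representation on ratios of independence polynomials, and the fact that starting the process from the colors $0,-2,-4,\dots$ produces the square of the Vandermonde determinant. We prove everything we need from these sources. In particular, we do not assume Hikita's theorem or Theorem 1.1.

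Section 2 introduces Hankel-monomial positivity. Section 3 defines the polynomials of a rooted graph and states our results. Sections 4 and 5 treat unit interval graphs, which suffices for Theorem 1.2. Section 6 proves the classification, and Section 7 contains some final remarks.

## 2 Hankel-monomial positivity

Let $\mathbf a=(a_n)_{n\ge0}$ be a sequence of polynomials, and fix $k\ge1$. Let $L_{\mathbf a}$ be the linear map on polynomials in $x_1,\dots,x_k$ defined by
$$
L_{\mathbf a}(x_1^{n_1}\cdots x_k^{n_k})=a_{n_1}\cdots a_{n_k}.
$$
It is invariant under permutations of the variables. Put $\Delta=\prod_{i<j}(x_j-x_i)$, and for a symmetric polynomial $\phi$ define
$$
\langle\phi\rangle_{\mathbf a}\;=\;\frac1{k!}\,L_{\mathbf a}(\Delta^2\phi).
$$
Partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_k\ge0)$ will always be written with exactly $k$ parts, zeros allowed. We write $m_\lambda$ and $s_\lambda$ for the monomial and Schur polynomials in $k$ variables [10], and set
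$$
M_\lambda(\mathbf a)\;=\;\langle m_\lambda\rangle_{\mathbf a}\;=\;\sum_{\mathbf n}\det\,(a_{n_i+i+j-2})_{1\le i,j\le k},
$$
where $\mathbf n$ runs over the distinct rearrangements of $\lambda$. For $k=2$ and $p>q$,
$$
M_{(p,q)}(\mathbf a)=a_{p+2}a_q-2a_{p+1}a_{q+1}+a_pa_{q+2}.
$$

**Definition 2.1.** The sequence $\mathbf a$ is ***Hankel-monomial positive*** if $M_\lambda(\mathbf a)\succeq0$ for all $k\ge1$ and all $\lambda$.

**Proposition 2.2** (Characterization by shifts). *The sequence $\mathbf a$ is Hankel-monomial positive if and only if, for every $N$, the sequence (1.2) is coefficientwise Hankel-totally positive, jointly in $\mathbf c$ and the indeterminates of $\mathbf a$.*

*Proof.* Let $i_1<\dots<i_k$ and $j_1<\dots<j_k$. Write $\det(x_r^{i_s})=\Delta s_\mu$ and $\det(x_r^{j_s})=\Delta s_\nu$. By multilinearity in the rows,
$$
\det(b_{i_r+j_s})=L_{\mathbf a}\Big(\Delta s_\nu\prod_r x_r^{i_r}c(x_r)\Big).
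$$
Averaging over permutations of the variables gives
$$
\det(b_{i_r+j_s})=\big\langle s_\mu s_\nu\,c(x_1)\cdots c(x_k)\big\rangle_{\mathbf a}. \tag{2.1}
$$
The polynomial in brackets is a combination of the $m_\lambda$ with coefficients in $\mathbb N[\mathbf c]$. This proves one implication. For the other, take $\mu=\nu=0$. Then the coefficient of $c_{\lambda_1}\cdots c_{\lambda_k}$ in (2.1) is $M_\lambda(\mathbf a)$, provided $N\ge\lambda_1$. ∎

In particular, Hankel-monomial positivity implies Hankel-total positivity. The converse fails.

**Example 2.3.** We construct a sequence in $\mathbb Z[x]$ whose Hankel minors are all $\succeq0$ and have positive constant term. Put $a_n=n!\,(1+x)^n$ for $n\le3$, and
$$
a_4=24x+C(1+x^2+x^3+\dots+x^6).
$$
A minor whose lower-right entry is $a_n$ has the form $a_nM+R$. Here $M$ is a smaller minor (or 1), and $M$ and $R$ involve only $a_0,\dots,a_{n-1}$.

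For $n=4$, the cofactor $M$ either has positive constant and linear terms, or equals 1. In the first case a large $C$ suffices. In the second case the minor is $a_4$, $a_4-a_2^2$ or $a_4-a_1a_3$. Their coefficients of $x$ are 24, 8 and 0, so again a large $C$ suffices.

For $n\ge5$, take successively $a_n=C_n(1+x+\dots+x^{N_n})$ with $N_n$ and $C_n$ large enough. The resulting sequence is coefficientwise Hankel-totally positive. But the coefficient of $x$ in $M_{(2,0)}=a_0a_4-2a_1a_3+a_2^2$ is $-8$.

## 3 The Stieltjes–Rogers polynomials of a rooted graph

### 3.1 Definitions

Let $G$ be a finite simple graph, with an indeterminate $\alpha_v$ for each vertex $v$. Let
$$
Z_G(t)=\sum_{I\text{ independent}}(-t)^{|I|}\prod_{v\in I}\alpha_v .
$$
For a set $K$ of vertices (the *roots*), define
$$
f_{G,K}(t)\;=\;\frac{Z_{G-K}(t)}{Z_G(t)}\;=\;\sum_{n\ge0}S_n^{G,K}\,t^n .
$$
We call the $S^{G,K}_n$ the ***Stieltjes–Rogers polynomials of $(G,K)$***, and write $\mathbf S^{G,K}$ for their sequence. By Viennot's inversion lemma [18], they enumerate the heaps of $n$ pieces over $G$ whose maximal pieces all lie in $K$. We will use only the definition and the identity
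$$
Z_G=Z_{G-v}-\alpha_vt\,Z_{G-v-N(v)}, \tag{3.1}
$$
where $N(v)$ is the set of neighbors of $v$.

Write $[\boldsymbol\alpha^G]$ for the operation of extracting the coefficient of $\prod_{v\in G}\alpha_v$. For $\mathbf n\in\mathbb N^{V(G)}$, let $G[\mathbf n]$ be obtained by replacing each vertex $v$ by a clique of $n_v$ copies. Copies of distinct vertices are adjacent when the originals are. Let $K[\mathbf n]$ be the set of copies of roots.

**Lemma 3.1.** *For every polynomial $\phi(x_1,\dots,x_k)$, the coefficient of $\boldsymbol\alpha^{\mathbf n}$ in $L_{\mathbf S^{G,K}}(\phi)$ equals*
$$
\frac1{\prod_v n_v!}\;[\boldsymbol\alpha^{G[\mathbf n]}]\,L_{\mathbf S^{G[\mathbf n],K[\mathbf n]}}(\phi).
$$

*Proof.* The series $f_{G[\mathbf n],K[\mathbf n]}$ is obtained from $f_{G,K}$ by replacing each $\alpha_v$ by the sum of the indeterminates of its copies. ∎

A graph on a totally ordered vertex set is a *natural unit interval graph* if $u<v<w$ and $u\sim w$ imply $u\sim v$ and $v\sim w$. In such a graph the earlier neighbors of a vertex form a clique, and so do its later neighbors. We call $(G,K)$ a ***unit interval pair*** if $G$ is such a graph and $K$ is a clique that is an initial segment of the order (possibly empty). This class is closed under $(G,K)\mapsto(G[\mathbf n],K[\mathbf n])$.

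### 3.2 Statement of results

**Theorem 3.2** (Hankel-monomial positivity for unit interval pairs). *If $(G,K)$ is a unit interval pair, then $\mathbf S^{G,K}$ is Hankel-monomial positive.*

*Proof of Theorem 1.2, assuming Theorem 3.2.* Each $M_\lambda$ involves finitely many indeterminates, so we may set $\alpha_i=\delta_i=0$ for all large $i$. Associate to each remaining $\alpha_i$ the interval $[i-m,i]$, and to each remaining $\delta_i$ the interval $[i-m,i-1]$. Let $G$ be the intersection graph of these intervals. In the order $\delta_m,\alpha_m,\delta_{m+1},\alpha_{m+1},\dots$ both endpoints are weakly increasing, so $G$ is a natural unit interval graph.

Let $Z_j$ be the polynomial $Z$ of the subgraph formed by the intervals with left endpoint $\ge j$. Then
$$
Z_j=Z_{j+1}-\delta_{j+m}t\,Z_{j+m}-\alpha_{j+m}t\,Z_{j+m+1}.
$$
Hence the series $Z_{j+1}/Z_j$ satisfy (1.1), and they equal the $f_j$. It follows that $f_0\cdots f_\ell=f_{G,K}$, where $K$ consists of the intervals with left endpoint $\le\ell$.

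This initial segment is a clique if $\ell\le m-1$. It is also a clique if $\ell=m$ and the vertices $\delta_i$ are omitted. Now apply Theorem 3.2 and Proposition 2.2. ∎

A graph is *claw-free* if it has no induced $K_{1,3}$. Components of $G$ that miss $K$ do not affect $f_{G,K}$, so we discard them in the next statement.

**Theorem 3.3** (Classification of rooted graphs). *Let $K$ meet every component of $G$, and let $V_i$ be the set of vertices at distance $i$ from $K$. The following are equivalent:*

*(a) $\mathbf S^{G,K}$ is Hankel-monomial positive.*

*(b) $\mathbf S^{G,K}$ is coefficientwise Hankel-totally positive.*

*(c) $S^{G,K}_{n-1}S^{G,K}_{n+1}-(S^{G,K}_n)^2\succeq0$ for all $n\ge1$.*

*(d) $G$ is claw-free and every $V_i$ is a clique.*

Condition (d) goes well beyond unit interval graphs. For example, it allows any connected graph consisting of two cliques with arbitrary edges between them, with $K$ one of the two cliques, provided each vertex of the other has a neighbor in $K$.

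**Proposition 3.4** (Optimality). *Fix $m\ge1$, and let $\phi\in\mathbb R[x_1,\dots,x_k]$ be symmetric. Then $\langle\phi\rangle_{\mathbf S^{(m)}}\succeq0$ if and only if $\phi$ has nonnegative coefficients.*

**Remark.** Hankel-monomial positivity survives the substitution of polynomials with nonnegative coefficients for the weights. So the conclusion of Theorem 1.2 holds for every sequence with such an $m$-branched S-fraction or T-fraction. This includes the multivariate Fuss–Narayana, Aval and Eulerian polynomials of [12, Sections 10–12], and the Taylor coefficients of the ratios of contiguous ${}_{m+1}F_0$ in [12, Section 13].

## 4 Weighted colorings of unit interval graphs

In this section we show that a certain positive sum over colorings depends *linearly* on the products of Stieltjes–Rogers polynomials.

### 4.1 Two recurrences

Let $\mathcal P_d=\mathbb Q[y_1,\dots,y_d]$. Let $\mathcal C_d$ be the set of $d$-tuples of distinct integers, and let $\mathcal W_d$ be the space of functions from $\mathcal C_d$ to $\mathbb Q[z_j:j\in\mathbb Z]$. The set $\mathcal C_0$ consists of the empty tuple. For $\gamma\in\mathcal C_d$ put
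$$
R_\gamma(u)=\prod_{r=1}^d\frac{u-\gamma_r}{u-\gamma_r-1},\qquad p(\gamma;j)=\operatorname{Res}_{u=j}R_\gamma(u).
$$
Then $p(\gamma;j)=0$ unless $j-1$ is an entry of $\gamma$ and $j$ is not. In that case
$$
p(\gamma;j)=\prod_{r:\ \gamma_r\ne j-1}\frac{j-\gamma_r}{j-\gamma_r-1}\;>\;0, \tag{4.1}
$$
because each $j-\gamma_r$ in the product is an integer other than 0 and 1.

On each of the families $(\mathcal P_d)$ and $(\mathcal W_d)$ we define an operator $\mathsf A$ from level $d+1$ to level $d$, and an operator $\mathsf B$ from level $d-1$ to level $d$:
$$
(\mathsf AF)(y_1,\dots,y_d)=\sum_{r=1}^dy_r\,F(y_1,\dots,y_d,y_r),\qquad (\mathsf BF)(y_1,\dots,y_d)=F(y_2,\dots,y_d),
$$
$$
(\mathsf Ah)(\gamma)=\sum_{j\notin\gamma}p(\gamma;j)\,z_j\,h(\gamma,j),\qquad (\mathsf Bh)(\gamma)=h(\gamma_2,\dots,\gamma_d).
$$
In both families $\mathsf A$ vanishes on level 1.

Now let $\Gamma$ be a natural unit interval graph whose first $d$ vertices, the *marks*, form a clique. Let $G$ be the graph on the remaining vertices, and let $K_r$ be the set of neighbors in $G$ of the $r$th mark. Define
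$$
F_{\Gamma,d}=[\boldsymbol\alpha^G]\prod_{r=1}^df_{G,K_r}(y_r)\;\in\;\mathcal P_d .
$$

A proper coloring $\kappa:V(\Gamma)\to\mathbb Z$ is ***admissible*** if every $v\in G$ has an earlier neighbor of color $\kappa(v)-1$. This neighbor is unique, and we call it the *parent* of $v$. Let $\kappa^-(v)$ be the tuple of colors of the earlier neighbors of $v$. Define $H_{\Gamma,d}\in\mathcal W_d$ by
$$
H_{\Gamma,d}(\gamma)=\sum_\kappa\ \prod_{v\in G}p\big(\kappa^-(v);\kappa(v)\big)\,z_{\kappa(v)}, \tag{4.2}
$$
summed over the admissible colorings that give the marks the colors $\gamma_1,\dots,\gamma_d$. By (4.1), each of these colorings contributes a monomial with a strictly positive coefficient.

**Lemma 4.1.** *There is a word $w$ in $\mathsf A$ and $\mathsf B$ such that $F_{\Gamma,d}=w\cdot1$ and $H_{\Gamma,d}=w\cdot1$, where $1$ denotes the unit at level 0.*

*Proof.* We use induction on $2|G|+d$. If $\Gamma$ is empty, both quantities equal 1.

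Suppose that $d\ge1$ and $K_1=\varnothing$. Then $f_{G,K_1}=1$, and the color of the first mark plays no role in (4.2). So $F_{\Gamma,d}=\mathsf BF_{\Gamma',d-1}$ and $H_{\Gamma,d}=\mathsf BH_{\Gamma',d-1}$, where $\Gamma'$ is $\Gamma$ without its first mark.

Otherwise $G$ is nonempty, and its first vertex $v$ is adjacent to all the marks. We make $v$ the $(d+1)$st mark. Summing over its color gives $H_{\Gamma,d}=\mathsf AH_{\Gamma,d+1}$. Let $f'_1,\dots,f'_{d+1}$ be the series on $G-v$ belonging to the $d+1$ marks. By (3.1),
$$
f_{G,K_r}(t)=\frac{f'_r(t)}{1-\alpha_vt\,f'_{d+1}(t)}\qquad(1\le r\le d).
$$
The coefficient of $\alpha_v$ in $\prod_rf_{G,K_r}(y_r)$ is therefore $\sum_ry_rf'_{d+1}(y_r)\prod_{s\le d}f'_s(y_s)$. Hence $F_{\Gamma,d}=\mathsf AF_{\Gamma,d+1}$. ∎

### 4.2 Commutation relations

At each level $d\ge1$, put $\Omega=\mathsf{AB}-\mathsf{BA}$. Write $\gamma'=(\gamma_2,\dots,\gamma_d)$, and note that $R_\gamma-R_{\gamma'}=R_{\gamma'}/(u-\gamma_1-1)$. We obtain
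$$
(\Omega F)(y_1,\dots,y_d)=y_1F(y_2,\dots,y_d,y_1), \tag{4.3}
$$
$$
(\Omega h)(\gamma)=\sum_{j\notin\gamma'}\Big(\operatorname{Res}_{u=j}\frac{R_{\gamma'}(u)}{u-\gamma_1-1}\Big)\,z_j\,h(\gamma',j). \tag{4.4}
$$
For $1\le i\le d-1$, let $\sigma_i$ act on $\mathcal P_d$ by interchanging $y_i$ and $y_{i+1}$. On $\mathcal W_d$ let it act by
$$
(\sigma_ih)(\gamma)=\theta\,h(\gamma)+(1-\theta)\,h(\dots,\gamma_{i+1},\gamma_i,\dots),\qquad \theta=\frac1{\gamma_{i+1}-\gamma_i}.
$$
The next lemma is the analogue of the identities in [17, Section 5].

**Lemma 4.2.** *The following relations hold in both families, where $d$ is the level in which the two sides take their values:*

*(a) $\sigma_1^2=1$ and $\sigma_1\mathsf B^2=\mathsf B^2$, for $d\ge2$.*

*(b) $\sigma_i\mathsf A=\mathsf A\sigma_i$, for $1\le i\le d-1$.*

*(c) $\sigma_i\mathsf B=\mathsf B\sigma_{i-1}$, for $2\le i\le d-1$.*

*(d) $\sigma_1\mathsf B\Omega=\Omega\mathsf B$, for $d\ge2$.*

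*(e) $\mathsf A\Omega=\Omega\mathsf A\sigma_d$, for $d\ge1$.*

*(f) $\sigma_i\Omega=\Omega\sigma_{i-1}$ for $2\le i\le d-1$, and $\sigma_1\Omega^2=\Omega^2\sigma_{d-1}$ for $d\ge2$.*

*Proof.* On $\mathcal P$, relations (a)–(e) follow by substitution, using (4.3). On $\mathcal W$, relations (a)–(c) follow directly from the definitions; for (b) one uses the symmetry of $p(\gamma;j)$ in the entries of $\gamma$.

*Relation (d) on $\mathcal W$.* Let $\gamma''=(\gamma_3,\dots,\gamma_d)$. Both $(\mathsf B\Omega h)(\gamma)$ and $(\Omega\mathsf Bh)(\gamma)$ have the form
$$
\sum_{j\notin\gamma''}\operatorname{Res}_{u=j}\big(R_{\gamma''}\,g\big)\,z_j\,h(\gamma'',j).
$$
For the first, $g=1/(u-\gamma_2-1)$. For the second, $g$ is the right side of the identity
$$
\frac{\theta}{u-\gamma_2-1}+\frac{1-\theta}{u-\gamma_1-1}=\frac{u-\gamma_2}{(u-\gamma_1-1)(u-\gamma_2-1)},\qquad\theta=\frac1{\gamma_2-\gamma_1}.
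$$
This identity proves (d).

*Relation (e) on $\mathcal W$.* Put
$$
Q(u)=\frac{R_{\gamma'}(u)}{u-\gamma_1-1},\qquad q_i=\operatorname{Res}_{u=i}Q,\qquad \rho_i(u)=\frac{u-i}{u-i-1}.
$$
The poles of $Q$ are simple, and lie among the points $\gamma_r+1$. Apply the two sides of (e) to $h$ and evaluate at $\gamma$. Each side is a linear combination of the terms $z_iz_jh(\gamma',i,j)$, where $i\ne j$ are not entries of $\gamma'$.

Since $R_\gamma=(u-\gamma_1)Q$, the coefficient on the left is
$$
(i-\gamma_1)\,q_i\operatorname{Res}_{u=j}(Q\rho_i).
$$
The coefficient on the right is
$$
\frac{E_{ij}+(j-i+1)E_{ji}}{j-i},\qquad\text{where }E_{ij}=q_i\operatorname{Res}_{u=j}\big((u-\gamma_1-1)Q\rho_i\big).
$$

We claim that
$$
(j-i+1)E_{ji}=(j-i)(i-\gamma_1-1)\,q_iq_j .
$$
If $i\ne j+1$, this holds because $\rho_j$ is regular at $i$, with value $(j-i)/(j-i+1)$. If $i=j+1$, the left side vanishes. So does the right side, because $q_i\neq0$ forces $j$ to be an entry of $\gamma$, hence $j=\gamma_1$.

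Therefore $j-i$ times the difference of the two coefficients is $q_i$ times the residue at $u=j$ of
$$
Q\cdot\Big\{\big[(j-i)(i-\gamma_1)-(u-\gamma_1-1)\big]\rho_i-(j-i)(i-\gamma_1-1)\Big\}
=(j-u)\,\frac{R_{\gamma'}(u)}{u-i-1}.
$$
Since $i$ is not an entry of $\gamma'$, the function $R_{\gamma'}/(u-i-1)$ has only simple poles. The residue is thus zero, which proves (e).

*Relation (f).* The first part follows from (b) and (c). For the second, (b)–(e) give
$$
\sigma_1\mathsf{AB}\Omega=\mathsf A\sigma_1\mathsf B\Omega=\mathsf A\Omega\mathsf B=\Omega\mathsf A\sigma_d\mathsf B=\Omega\mathsf{AB}\sigma_{d-1},
$$
$$
\sigma_1\mathsf{BA}\Omega=\sigma_1\mathsf B\Omega\mathsf A\sigma_{d-1}=\Omega\mathsf{BA}\sigma_{d-1}.
$$
Now subtract. ∎

### 4.3 The intertwining map

**Proposition 4.3.** *There are linear maps $\Psi:\mathcal P_d\to\mathcal W_d$ such that $\Psi F_{\Gamma,d}=H_{\Gamma,d}$ for all $(\Gamma,d)$. If $F$ is homogeneous of degree $n$, the values of $\Psi F$ are homogeneous of degree $n$ in $\mathbf z$.*

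*Proof.* Define the *size* of a monomial in $\mathcal P_d$ to be $d$ plus its degree. On exponent vectors, $\mathsf B$ prepends a zero, while $\Omega$ sends $(n_1,\dots,n_d)$ to $(n_d+1,n_1,\dots,n_{d-1})$. So every monomial $Y$ at a level $d\ge1$ is uniquely of the form $XY'$, with $X\in\{\mathsf B,\Omega\}$ and $Y'$ a monomial of smaller size.

Define $\Psi1=1$ at level 0, and recursively $\Psi Y=X\Psi Y'$. Then $\Psi$ commutes with $\mathsf B$ and $\Omega$, and the assertion about degrees follows from (4.4).

We show by induction on size that $\Psi\sigma_iY=\sigma_i\Psi Y$. For $i\ge2$, write $Y=XY'$ and use $\sigma_iX=X\sigma_{i-1}$. For $i=1$, write $Y=XX'Y''$ and use the appropriate one of the relations
$$
\sigma_1\mathsf B^2=\mathsf B^2,\qquad\sigma_1\mathsf B\Omega=\Omega\mathsf B,\qquad\sigma_1\Omega\mathsf B=\mathsf B\Omega,\qquad\sigma_1\Omega^2=\Omega^2\sigma_{d-1}.
$$
These hold in both families, by Lemma 4.2. In every case $\sigma_i$ either disappears or moves onto a smaller monomial.

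Next we show by induction on size that $\Psi\mathsf AY=\mathsf A\Psi Y$. At level 1 both sides vanish. At level $d+1\ge2$, use $\mathsf{AB}=\Omega+\mathsf{BA}$ if $Y=\mathsf BY'$, and use $\mathsf A\Omega=\Omega\mathsf A\sigma_d$ if $Y=\Omega Y'$. In both cases $\mathsf A$ moves onto a smaller monomial.

Thus $\Psi$ commutes with $\mathsf A$ and $\mathsf B$, and Lemma 4.1 completes the proof. ∎

## 5 Proof of Hankel-monomial positivity for unit interval pairs

### 5.1 Terminating S-fractions

Let $P_r$ be the path $1,2,\dots,r$, rooted at $\{1\}$. By (3.1), its series $f$ is the classical S-fraction with coefficients $\alpha_1,\dots,\alpha_r$. We use two classical facts [16, 19].

**(S1)** As $\alpha_1,\dots,\alpha_{2k-1}$ range over the positive reals, the series of $P_{2k-1}$ ranges over all functions $\sum_{i=1}^kw_i/(1-\xi_it)$ with distinct $\xi_i>0$, with $w_i>0$, and with $\sum w_i=1$.

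**(S2)** For this series, $\det(S_{i+j})_{0\le i,j<k}=\prod_{i=1}^{k-1}(\alpha_{2i-1}\alpha_{2i})^{k-i}$.

Since $Z_{P_{2k-1}}$ has degree $k$, it equals $\prod_i(1-\xi_it)$. For a partition $\mu$, define $\mathbf n(\mu)\in\mathbb N^{2k-1}$ by
$$
n_{2i-1}=k-i+\mu_i,\qquad n_{2i}=k-i .
$$

**Lemma 5.1.** *Let $\psi(x_1,\dots,x_k)$ be symmetric. For the path $P_{2k-1}$, the coefficient of $\boldsymbol\alpha^{\mathbf n(\mu)}$ in $\langle\psi\rangle$ equals the coefficient of $m_\mu$ in $\psi$.*

*Proof.* For positive $\boldsymbol\alpha$, (S1) gives $\langle\psi\rangle=w_1\cdots w_k\,\Delta(\boldsymbol\xi)^2\psi(\boldsymbol\xi)$. Comparing with the case $\psi=1$ and using (S2), we get
$$
\langle\psi\rangle=\psi(\boldsymbol\xi)\prod_{i=1}^{k-1}(\alpha_{2i-1}\alpha_{2i})^{k-i}. \tag{5.1}
$$
Here $\psi(\boldsymbol\xi)$ is a polynomial in the coefficients of $Z_{P_{2k-1}}$, and hence in $\boldsymbol\alpha$. When all $\alpha_{2i}=0$ we have $Z_{P_{2k-1}}=\prod_i(1-\alpha_{2i-1}t)$, so this polynomial reduces to $\psi(\alpha_1,\alpha_3,\dots,\alpha_{2k-1})$. ∎

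### 5.2 The staircase boundary condition

Fix $k$ and $\lambda$. Given a unit interval pair $(G,K)$, place in front of $G$ a clique of $k$ marks, each having $K$ as its set of neighbors in $G$. The result $\Gamma$ is a natural unit interval graph. Give the $r$th mark the color $2-2r$, and define
$$
W_\lambda(G,K)=\text{coefficient of }\ \prod_{r=1}^k\ \prod_{j=3-2r}^{\lambda_r}z_j\ \text{ in }\ H_{\Gamma,k}(0,-2,\dots,2-2k). \tag{5.2}
$$
Then $W_\lambda(G,K)\ge0$ by (4.2). The monomial in (5.2) has degree $|\lambda|+k(k-1)$, and contains $z_0$ to the power $k-1$. Counting the first mark, every coloring that contributes to $W_\lambda$ therefore has exactly $k$ vertices of color 0.

**Proposition 5.2** (A positive formula for $M_\lambda$). *There is a constant $C>0$, depending only on $k$ and $\lambda$, such that for every unit interval pair*
$$
W_\lambda(G,K)=C\,[\boldsymbol\alpha^G]\,M_\lambda(\mathbf S^{G,K}).
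$$

*Proof.* We have
$$
F_{\Gamma,k}=\sum_{\mathbf n}\mathbf y^{\mathbf n}\,[\boldsymbol\alpha^G]\,S^{G,K}_{n_1}\cdots S^{G,K}_{n_k}.
$$
By Proposition 4.3, $W_\lambda(G,K)$ is a fixed linear functional of $F_{\Gamma,k}$, supported in degree $|\lambda|+k(k-1)$. So there is a homogeneous polynomial $\phi(x_1,\dots,x_k)$ of that degree, *independent of $(G,K)$*, such that
$$
W_\lambda(G,K)=[\boldsymbol\alpha^G]\,L_{\mathbf S^{G,K}}(\phi). \tag{5.3}
$$
After symmetrizing, we may assume that $\phi$ is symmetric. We identify $\phi$ by testing (5.3) on the graphs $P_r[\mathbf n]$. For these graphs we call the set of copies of vertex $i$ *layer $i$*, and the set of marks *layer 0*.

*Step 1: $\phi$ is divisible by $\Delta^2$.* We may assume $k\ge2$. For $G=P_{2k-3}[\mathbf n]$, the graph $\Gamma$ is covered by $k-1$ cliques, each made of two consecutive layers. No proper coloring can have $k$ vertices of color 0, so $W_\lambda=0$. By (5.3) and Lemma 3.1, $L(\phi)$ vanishes identically for the path $P_{2k-3}$.

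By (S1), it follows that
$$
\sum_{i_1,\dots,i_k=1}^{k-1}w_{i_1}\cdots w_{i_k}\,\phi(\xi_{i_1},\dots,\xi_{i_k})=0
$$
for all distinct $\xi_i>0$ and all $w_i>0$ with sum 1. By homogeneity in $\mathbf w$, this is a polynomial identity. The coefficient of $w_1^2w_2\cdots w_{k-1}$ gives $\phi(\xi_1,\xi_1,\xi_2,\dots,\xi_{k-1})=0$.

Hence $\Delta$ divides $\phi$. The quotient is antisymmetric, so $\Delta$ divides it too. Write $\phi=\Delta^2\psi/k!$, where $\psi$ is symmetric and homogeneous of degree $|\lambda|$.

By (5.3) and Lemmas 3.1 and 5.1, the coefficient of $m_\mu$ in $\psi$ is a positive multiple of $W_\lambda$ evaluated on $G=P_{2k-1}[\mathbf n(\mu)]$. It remains to show that this graph has a contributing coloring if and only if $\mu=\lambda$.

*Step 2: a contributing coloring forces $\mu=\lambda$.* A vertex is the parent of at most one vertex, because its later neighbors form a clique. So $\Gamma$ splits into $k$ *strands*, the $r$th of which starts at the $r$th mark. At each step along a strand, the color increases by 1 and the layer increases by 0 or 1.

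There are $k$ vertices of color 0, so each strand contains one. Let $\nu_r\ge0$ be the final color of strand $r$. Comparing the multiplicities of the positive colors with (5.2), we see that $(\nu_1,\dots,\nu_k)$ is a rearrangement of $\lambda$.

Strand $r$ reaches color 0 after $2r-2$ steps, hence in a layer $l_r\le2r-2$. The vertices of color 0 are pairwise nonadjacent, so the $l_r$ differ pairwise by at least 2. By induction on $r$, this forces $l_r=2r-2$. Thus the vertices of nonpositive color in strand $r$ consist of exactly one vertex in each of the layers $0,\dots,2r-2$.

For $i\ge1$, layer $2i$ therefore contains $k-i$ vertices of nonpositive color, and it has no others. Layer $2i-1$ contains $k-i$ vertices of nonpositive color, and hence $\mu_i$ of positive color. Since positive colors never occur in even layers, all the positive colors of strand $r$ lie in layer $2r-1$. So $\nu_r=\mu_r$ for all $r$, and $\mu=\lambda$.

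*Step 3: a contributing coloring exists when $\mu=\lambda$.* In layer $l\ge1$, use the color $l+2-2r$ for each $r\le k$ with $2r-2\ge l$. Give the remaining vertices of layer $2r-1$ the colors $1,\dots,\lambda_r$, in increasing order.

The nonpositive colors in consecutive layers have opposite parities, and positive colors occur only in odd layers. So the coloring is proper. Every vertex of $G$ has a parent, and the monomial is the one in (5.2).

We conclude that $\psi=C\,m_\lambda$ with $C>0$. ∎

*Proof of Theorem 3.2.* By Lemma 3.1, every coefficient of $M_\lambda(\mathbf S^{G,K})$ is a positive multiple of the multilinear coefficient for some unit interval pair $(G[\mathbf n],K[\mathbf n])$. The latter is nonnegative by Proposition 5.2. ∎

*Proof of Proposition 3.4.* Sufficiency follows from Theorem 1.2 and Proposition 2.2. For necessity, set all the weights to zero except $\alpha_m,\alpha_{2m},\dots,\alpha_{(2k-1)m}$. The corresponding intervals form the path $P_{2k-1}$, so Lemma 5.1 applies. ∎

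## 6 Proof of the classification

The implications (a)⇒(b)⇒(c) of Theorem 3.3 are immediate. We prove (c)⇒(d) and (d)⇒(a).

### 6.1 Necessity

Call a rooted graph *bad* if it violates (c). Setting weights to zero shows that a rooted graph is bad if it has a bad induced subgraph, the roots of the subgraph being those of the original graph that it contains. Two rooted graphs are bad by direct computation.

**(i)** Two nonadjacent vertices $x,y$, both roots. Here $S_0S_2-S_1^2=-\alpha_x\alpha_y$.

**(ii)** A path $x,u,u',y$ with roots $u,u'$. Here
$$
f=\Big(1-\frac{\alpha_ut}{1-\alpha_xt}-\frac{\alpha_{u'}t}{1-\alpha_yt}\Big)^{-1},
$$
and the coefficient of $\alpha_u\alpha_{u'}\alpha_x\alpha_y$ in $S_1S_3-S_2^2$ is $-2$.

Given a rooted graph with series $g=\sum g_nt^n$, add a vertex $v$ adjacent precisely to the old roots, and make $v$ the only root. The new series is $1/(1-\alpha_vtg)$. For $n\ge1$, the coefficient of $\alpha_v^2$ in the new $S_nS_{n+2}-S_{n+1}^2$ is $g_{n-1}g_{n+1}-g_n^2$. So (i) and (ii) remain bad after this operation is applied any number of times, that is, after a *tail* is attached.

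Suppose that some $V_i$ is not a clique. Take $i$ minimal, and choose nonadjacent $x,y\in V_i$. If $i=0$, we have (i). If $x$ and $y$ have a common neighbor in $V_{i-1}$, a shortest path from $K$ to that neighbor gives (i) with a tail.

Otherwise, choose neighbors $u,u'\in V_{i-1}$ of $x,y$ respectively. Then $x,u,u',y$ is an induced path, which is (ii) if $i=1$. If $i\ge2$, take a shortest path from $K$ to a neighbor $w\in V_{i-2}$ of $u$. If $w\sim u'$, we have (ii) with a tail. If not, this path followed by $u$ is a tail for the nonadjacent pair $x,u'$.

Finally, suppose that all the $V_i$ are cliques but $G$ has a claw. Its leaves lie in three different layers, say $w\in V_{i-1}$, $x\in V_i$ and $y\in V_{i+1}$, and its center $u$ lies in $V_i$. A shortest path from $K$ to $w$, followed by $u$, is a tail for the pair $x,y$. This proves (c)⇒(d). ∎

### 6.2 Sufficiency

We work in a slightly larger class. Call $(G,K)$ ***layered*** if $G$ is claw-free and its vertex set is partitioned into possibly empty cliques $V_0=K,V_1,V_2,\dots$, with edges only within a layer or between consecutive layers.

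For $v\in V_i$, put $D(v)=N(v)\cap V_{i-1}$ and $U(v)=N(v)\cap V_{i+1}$. Given such a partition, claw-freeness is equivalent to the condition
$$
D(u)\subseteq D(w)\ \text{ or }\ U(u)\subseteq U(w),\qquad\text{for all }u,w\text{ in the same layer.} \tag{6.1}
$$
Pairs satisfying (d) are layered, and the class is closed under $(G,K)\mapsto(G[\mathbf n],K[\mathbf n])$. By Lemma 3.1, it suffices to prove that
$$
\chi(G):=[\boldsymbol\alpha^G]\,M_\lambda(\mathbf S^{G,K})\ge0
$$
for every layered pair. Call two vertices $u,w$ of one layer *crossing* if $U(u)$ and $U(w)$ are incomparable under inclusion. We use induction on the number of crossing pairs.

*The base case.* Suppose there are no crossing pairs. Then the sets $D(v)$ within each layer are also nested, since two incomparable ones would give a crossing pair in the preceding layer. By (6.1), $U(u)\subsetneq U(w)$ implies $D(w)\subseteq D(u)$. So each layer can be ordered with $U$ weakly increasing and $D$ weakly decreasing. Listing the layers in turn makes $(G,K)$ a unit interval pair, and Theorem 3.2 applies.

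*Two homogeneous sets.* Now suppose that $V_i$ contains a crossing pair. Let $A\subseteq V_i$ be a connected component, with at least two elements, of the graph formed by the crossing pairs. Put
$$
X=\bigcap_{a\in A}U(a),\qquad Y=\bigcup_{a\in A}U(a),\qquad B=Y\setminus X .
$$
Every vertex of $A$ has both a neighbor and a non-neighbor in $B$, and vice versa. We claim that every vertex outside $A\cup B$ is adjacent to all or none of $A$, and to all or none of $B$. This is clear for the vertices of $V_{i+1}\setminus B$, and three cases remain.

1. *Layer $i-1$.* By (6.1), crossing vertices have equal sets $D$. So $D$ is constant on $A$.

2. *Layer $i$.* If $w\in V_i\setminus A$, then $U(w)$ is comparable with every $U(a)$. If $U(w)\subseteq U(a)$ and $a'$ crosses $a$, then also $U(w)\subseteq U(a')$. By connectedness, either $U(w)\subseteq X$ or $U(w)\supseteq Y$.

3. *Layer $i+2$.* Suppose that a vertex of $V_{i+2}$ has neighbors $B_1\ne\varnothing$ and non-neighbors $B_2\ne\varnothing$ in $B$. By (6.1), $D(x)\subseteq D(y)$ for all $x\in B_1$ and $y\in B_2$. Let $A_1$ be the nonempty set of vertices of $A$ with a neighbor in $B_1$. These are adjacent to all of $B_2$, so $A_1\ne A$. For $a\in A_1$ and $a'\in A\setminus A_1$ we have $U(a')\subseteq X\cup B_2\subseteq U(a)$. This contradicts the connectedness of $A$.

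*Changing the edges between $A$ and $B$.* For $J\subseteq A\times B$, let $G_J$ agree with $G$ except that its *non-edges* between $A$ and $B$ are the pairs in $J$. We check that $G_J$ satisfies (6.1).

Two vertices of $A$ have equal sets $D$, and two vertices of $B$ have equal sets $U$. Next let $a\in A$ and $w\in V_i\setminus A$. If $U(a)\subseteq U(w)$ in $G$, then $w$ is adjacent to all of $B$. If $U(w)\subseteq U(a)$ in $G$, then $w$ is adjacent to none of $B$. In either case the inclusion persists in $G_J$. The same argument applies to $D(x)$ and $D(y)$ for $x\in B$ and $y\in V_{i+1}\setminus B$.

So $(G_J,K)$ is layered, and it has no new crossing pairs except possibly inside $A$.

The polynomial $M_\lambda(\mathbf S^{G_J,K})$ is a fixed polynomial in the coefficients of $Z_{G_J}$ and $Z_{G_J-K}$. Hence $\chi(G_J)$ is a fixed linear combination of counts of ordered partitions of the vertex set into independent sets. In each count the blocks have prescribed sizes, and certain prescribed blocks must avoid $K$.

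In such a partition, the pairs of $A\times B$ that share a block form a matching contained in $J$. The number of partitions with a given matching does not otherwise depend on $J$. It depends only on the size of the matching, because permutations of $A$ and of $B$ preserve $K$ and all the other adjacencies. Therefore
$$
\chi(G_J)=\sum_j\beta_j\,r_j(J), \tag{6.2}
$$
where $r_j(J)$ is the number of matchings of size $j$ in $J$, and the $\beta_j$ do not depend on $J$.

*Averaging.* This step is Guay-Paquet's [7]. Let $G=G_J$, and suppose that $|A|\le|B|=b$; otherwise interchange the roles of $A$ and $B$ in this paragraph. For $0\le h\le|A|$, let $J_h=A_h\times B$, where $A_h$ is an $h$-element subset of $A$. Let $\pi_h$ be the probability that a uniformly random injection $A\to B$ has exactly $h$ of its pairs in $J$. Counting the matchings of size $j$ contained both in $J$ and in the injection gives
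$$
r_j(J)=b(b-1)\cdots(b-j+1)\sum_h\pi_h\binom hj=\sum_h\pi_h\,r_j(J_h).
$$
By (6.2), $\chi(G)=\sum_h\pi_h\,\chi(G_{J_h})$. In $G_{J_h}$ no two vertices of $A$ are crossing, so $G_{J_h}$ has fewer crossing pairs than $G$. By induction $\chi(G)\ge0$. This completes the proof of Theorem 3.3. ∎

## 7 Some final remarks

**1.** The link with the Stanley–Stembridge conjecture is already visible for $m=1$. By (5.1), Theorem 3.2 implies $m_\lambda(\boldsymbol\xi)\succeq0$ for the path $P=P_{2k-1}$. On the other hand,
$$
\prod_jZ_P(-y_j)=\sum_\lambda m_\lambda(\boldsymbol\xi)\,e_\lambda(\mathbf y).
$$
Up to a positive factor, the coefficient of $\boldsymbol\alpha^{\mathbf n}$ on the left is the chromatic symmetric function of $P[\mathbf n]$; compare [14]. So the classical case of Theorem 1.2 contains the $e$-positivity of all the graphs $P[\mathbf n]$.

**2.** The coefficients of $M_\lambda$ are integers, but Proposition 5.2 expresses them as sums of positive rational numbers. We do not know a set of objects that they count, comparable to the nonintersecting paths that give the Hankel minors in [12].

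**3.** The proofs of Theorem 1.1 in [12] apply to more general planar networks and to totally positive production matrices. Ours does not, and we leave the following question open.

**Open Problem 7.1.** Let $\Pi$ be a product of finitely many bidiagonal matrices with independent indeterminate entries. Is the sequence $\big((\Pi^n)_{00}\big)_{n\ge0}$ always Hankel-monomial positive?

By [12, Proposition 7.2] and Theorem 1.2, the answer is yes for the production matrices of $m$-branched S-fractions. In general we expect the question to be related to Stembridge's conjecture on monomial immanants, whose connection with networks on a cylinder is studied in [13].
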